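\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\par{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newenvironment{rem}{\par\medskip\stepcounter{theorem}{\bf Remark \thetheorem.}}{\par\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\db}{\overline\partial}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{\bf HARMONIC ANALYSIS IN THE QUANTUM DISC WITH $n$ GENERATORS:
A PLANCHEREL THEOREM OF TYPE II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Fix $0<q<1$, $p=q^2$, and an integer $n\ge2$. We study the relations
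\[
z_i^*z_j=p\,z_jz_i^*+(1-p)\delta_{ij},\qquad i,j=1,\dots,n. \tag{0.1}
\]

With one generator they define the quantum disc, whose Berezin transform was
expanded in \cite{SSV} in polynomials of the Laplace-Beltrami operator. Later
work \cite{SZ,BK,V} treats quantum Cartan domains, where the symmetry algebra
is still of finite type and the invariant operators on functions commute. With
$n\ge2$ generators, (0.1) are the $q$-commutation relations of \cite{G,BS}. We
regard them as a homogeneous domain for a quantum Borcherds algebra and
decompose the $L^2$-spaces of all its homogeneous line bundles. To our
knowledge, no Plancherel theorem was known for this domain.

Sections 1--3 construct the symmetry, the Plancherel trace, and $n^2$
Laplace-Beltrami operators which satisfy no algebraic relation. Section 4
determines the discrete series and the $L^2$-Dolbeault cohomology. In section 5
the expansion of the Berezin transform and the product formula of \cite{SSV}
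are extended to $n$ generators.

Sections 6 and 7 analyse the continuous spectrum and lead to the main result
(theorem 8.1): apart from the discrete series, the regular representation
generates {\it a single factor of type} II$_\infty$. In particular, for every
$q$ and $n\ge2$ the invariant operators on $L^2$-functions form a full, solid
II$_1$ factor. The Appendix proves that for small $q$ it is the free group
factor $L({\mathbb F}_{n^2})$.

Scalar products are linear in the first argument, and $x_+=\max(x,0)$.

\section{Finite functions and the hidden symmetry}

Let $H=\bigoplus_{d\ge0}H_d$ be the Fock space. The words of length $d$ in the
letters $1,\dots,n$ form a basis of $H_d$, and
\[
(j_1\dots j_d,\;i_1\dots i_d)=(1-p)^d\sum_{\pi\in S_d}p^{{\rm inv}\,\pi}
\prod_s\delta_{j_s,i_{\pi(s)}}.
\]
By \cite{BS} this form is positive definite, and the operators
$z_i:w\mapsto iw$ are contractions which satisfy (0.1), with
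\[
z_i^*(j_1\dots j_d)=(1-p)\sum_sp^{s-1}\delta_{i,j_s}\,
j_1\dots j_{s-1}j_{s+1}\dots j_d. \tag{1.1}
\]
Thus words have norm at most 1. Two words are orthogonal unless one is a
rearrangement of the other, and the word $i^d=i\dots i$ has squared norm
$(p;p)_d$. The representation is irreducible, since the empty word
$\varnothing$ is cyclic and spans the common kernel of the $z_i^*$. We write
$z_w=z_{j_1}\cdots z_{j_d}$ for $w=j_1\dots j_d$ and extend this notation
linearly in $w$.

The reversal of words $\Theta$ is unitary, and $r_i=\Theta z_i\Theta$ takes $w$
to $wi$. Let $N$ be multiplication by $d$ on $H_d$, and $y=p^N$. (For one
generator, $y=1-zz^*$.) Formula (1.1) gives
\[
[z_i,r_j]=0,\qquad [z_i^*,r_j]=(1-p)\delta_{ij}\,y. \tag{1.2}
\]

The space $D$ of {\it finite functions} is spanned by the rank one operators
$\kb vw$, with $v,w$ words. The space $D'$ of {\it distributions} consists of
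all block matrices $(f_{ab}:H_b\to H_a)$, with blockwise convergence. We say
that $f$ has degree $d$ if $f_{ab}=0$ for $a-b\ne d$. Let $f_j$ be the
projection onto $H_j$, and put
\[
\int f\,d\nu=\tr(fy^{-1}).
\]

Let $U$ be the algebra with generators $E_i,F_i,K^{\pm1}$ and relations
\[
KE_i=pE_iK,\qquad KF_i=p^{-1}F_iK,\qquad
[E_i,F_j]=\delta_{ij}\frac{K-K^{-1}}{q-q^{-1}}.
\]
It is a Hopf $*$-algebra. The element $K$ is self-adjoint and group-like,
$E_i^*=-KF_i$, and the coproducts of $E_i$, $F_i$ are
$E_i\otimes1+K\otimes E_i$, $F_i\otimes K^{-1}+1\otimes F_i$. Up to
normalization, $U$ is the quantum Borcherds algebra \cite{Kg} with one
imaginary simple root of multiplicity $n$. For one generator it is
$U_q\mathfrak{su}_{1,1}$. In terms of $e_i=-q^{-1/2}(1-p)E_i$, the defining
relations of the $*$-algebra $U$ are
\[
Ke_i=p\,e_iK,\qquad e_i^*e_j-p\,e_je_i^*=(1-p)(1-K^2)\delta_{ij}. \tag{1.3}
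\]
We define $e_w$ in the same way as $z_w$.

\begin{proposition}
Let $\kappa>0$. The formulas
\[
Kf=\kappa p^df,\qquad e_if=z_if-\kappa^2p^dfz_i,\qquad
e_i^*f=z_i^*f-p^dfz_i^*\qquad(\deg f=d) \tag{1.4}
\]
turn $D\subset D'$ into $U$-modules $D_\kappa\subset D'_\kappa$. For
homogeneous $f\in D'_1$, $h\in D'_\kappa$, and $e=e_i$ or $e_i^*$,
\[
e(fh)=(ef)h+(Kf)(eh)\quad\mbox{in }D'_\kappa. \tag{1.5}
\]
The integral is an invariant functional on $D_1$.
\end{proposition}

\begin{pf}
For $f$ of degree $d$,
\begin{align*}
e_i^*e_jf&=z_i^*z_jf-\kappa^2p^dz_i^*fz_j-p^{d+1}z_jfz_i^*
 +\kappa^2p^{2d+1}fz_jz_i^*,\\
p\,e_je_i^*f&=p\,z_jz_i^*f-\kappa^2p^dz_i^*fz_j-p^{d+1}z_jfz_i^*
 +\kappa^2p^{2d}fz_i^*z_j.
\end{align*}
Subtracting and using (0.1) gives (1.3). In (1.5) the two terms with $z_i$ or
$z_i^*$ between $f$ and $h$ cancel. Invariance of the integral follows from
cyclicity of the trace and $yz_i=pz_iy$.
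\end{pf}

So $D_1$ is a covariant algebra of functions, and $D_\kappa$ is the module of
finite sections of a homogeneous line bundle.

\begin{lemma}
The vectors $e_ve_w^*f_0$, with $v,w$ words, form a basis of $D_\kappa$. In
particular, a $U$-morphism defined on $D_\kappa$ is determined by its value at
$f_0$.
\end{lemma}

\begin{pf}
Filter $D$ by the total length $|v|+|w|$ of $\kb vw$. Modulo lower terms, $e_i$
takes $\kb vw$ to $\kb{iv}w$, and $e_i^*$ takes it to a nonzero multiple of
$\kb v{iw}$.
\end{pf}

\begin{rem}
An invariant element of $D'_1$ has degree zero and commutes with all $z_i$, so
it is a constant. In this sense the domain is homogeneous. On the algebraic
level the link between (0.1) and $U$ is known: up to normalization, (0.1) is
Kashiwara's $q$-boson algebra \cite{Ka} for this Borcherds datum (see
\cite{Ma}).
\end{rem}

\section{The Plancherel trace}

Let $L^2_\kappa$ be the completion of $D_\kappa$ in the norm
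$\|f\|^2=\tr(f^*f(\kappa^2/p)^N)$; in particular $L^2_1=L^2(d\nu)$. The
substitution $\xi=f\cdot(\kappa/q)^N$ identifies $L^2_\kappa$ with the space
$\cS=\bigoplus_d\cS_d$ of Hilbert-Schmidt operators on $H$, graded by degree.
We work with $\xi$ unless stated otherwise. If $K\xi=k\xi$, then (1.4) becomes
\[
e_i\xi=z_i\xi-qk\,\xi z_i,\qquad e_i^*\xi=z_i^*\xi-q^{-1}k\,\xi z_i^*.
\tag{2.1}
\]
These operators are bounded on each weight space and are mutually adjoint.

Fix a coset $\Lambda$ of $p^{\mathbb Z}$ in ${\mathbb R}_{>0}$. The {\it
regular representation} is $\cL=\bigoplus_{\kappa\in\Lambda}L^2_\kappa$. For
$k\in\Lambda$ let $1_k$ be the projection of $\cL$ onto the weight space $K=k$,
and let $\cL_{k,\kappa}=1_kL^2_\kappa$. This is a copy of $\cS_d$ with
$p^d=k/\kappa$, so $1_k\cL=\bigoplus_\kappa\cL_{k,\kappa}$ is also a copy of
$\cS$. Let $\Omega_\kappa\in\cL_{\kappa,\kappa}$ be the vector $f_0$. Our main
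object is the von Neumann algebra
\[
\cM=\{1_k,\ e_i1_k,\ e_i^*1_k:\ k\in\Lambda,\ 1\le i\le n\}''\subset B(\cL).
\]
Define the Cauchy-Riemann operators
\[
\db_i:L^2_\kappa\to L^2_{\kappa/p},\qquad
\db_i\xi=r_i\xi-q\kappa^{-1}\xi r_i. \tag{2.2}
\]
They are bounded. In terms of $f$ they are given by $f\mapsto[r_i,f]\,y$.

\begin{lemma}
The operators $\db_i$ and their adjoints commute with $\cM$.
\end{lemma}

\begin{pf}
The operator $\db_i$ maps $\cL_{k,\kappa}$ to $\cL_{k,\kappa/p}$, and commutes
with $e_j$ because $[z_j,r_i]=0$. For $\xi\in\cL_{k,\kappa}$ of degree $d$,
(1.2) gives
\[
(e_j^*\db_i-\db_ie_j^*)\xi=[z_j^*,r_i]\,\xi-(k/\kappa)\,\xi\,[z_j^*,r_i]
=(1-p)\delta_{ij}(y\xi-p^d\xi y)=0.
\]
Since $\cM$ is self-adjoint, $\db_i^{\,*}$ commutes with it as well.
\end{pf}

Put $g(q^\lambda)=q^{-\lambda^2/2}$ for $\lambda\in{\mathbb R}$. Then $g\ge1$,
$g(1/k)=g(k)$, and $g(pk)=g(k)/(pk^2)$.

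\begin{proposition}
The formula $\tau(x)=\sum_{k\in\Lambda}g(k)(x\Omega_k,\Omega_k)$ defines a
faithful normal semifinite trace on $\cM$. The map
$x\mapsto g(\kappa)^{1/2}x\Omega_\kappa$ identifies $L^2(\cM,\tau)1_\kappa$
with $L^2_\kappa$.
\end{proposition}

\begin{pf}
Modulo lower terms, $\db_i$ and $\db_i^{\,*}$ take $\kb vw$ to nonzero
multiples of $\kb{vi}w$ and $\kb v{wi}$. Hence $\Omega_k$ is cyclic for $\cM'$
in $1_k\cL$. So $x\Omega_k=0$ implies $x1_k=0$, and $\tau$ is faithful. It is
normal, and it is semifinite since $\tau(1_k)=g(k)$.

From (2.1) and (2.2),
\[
e_i\Omega_k=\db_i\Omega_{pk},\qquad
\db_i^{\,*}\Omega_k=(pk^2)^{-1}e_i^*\Omega_{pk}. \tag{2.3}
\]
By lemma 2.1, for $x\in\cM$ we get
$(xe_i\Omega_k,\Omega_k)=(pk^2)^{-1}(x\Omega_{pk},e_i^*\Omega_{pk})$. This is
the case $a=e_i1_k$, $l=pk$ of the identity
\[
g(k)(xa\Omega_k,\Omega_k)=g(l)(ax\Omega_l,\Omega_l),
\qquad x\in\cM,\quad a\in1_l\cM1_k.
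\]
The identity is trivial for $a=1_k$, and it is preserved under adjoints,
products, linear combinations and weak limits of $a$. So it holds for all $a$,
and $\tau$ is a trace. The last assertion follows because $\Omega_\kappa$ is
cyclic in $L^2_\kappa$ by lemma 1.2.
\end{pf}

We write $\dim_\tau$ for the Murray-von Neumann dimension of $\cM$-modules.
Thus $\dim_\tau L^2_\kappa=g(\kappa)$.

\begin{rem}
The sum $\bigoplus_\kappa D_\kappa$ is the modified form of $U$, and its scalar
product is an analogue of Lusztig's form \cite[chapter 26]{L}.
\end{rem}

\section{Laplace-Beltrami operators}

Fix $\kappa$ and write $\Omega=\Omega_\kappa$. The algebra
$M_\kappa=1_\kappa\cM1_\kappa$ has the faithful tracial state
$\omega(x)=(x\Omega,\Omega)$, and
$L^2(M_\kappa,\omega)=\cL_{\kappa,\kappa}=\cS_0$. Let $\cN_\kappa$ be the
algebra of {\it invariant operators}, that is, the commutant of $\cM$ in
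$L^2_\kappa$. By proposition 2.2 it consists of the right multiplications by
$M_\kappa$, so it is anti-isomorphic to $M_\kappa$. Put
\[
\Box_{ij}=\db_i^{\,*}\db_j\in\cN_\kappa,\qquad
x_{ij}=e_i^*e_j1_\kappa\in M_\kappa.
\]
With the notation $L(a)\xi=a\xi$, $R(a)\xi=\xi a$, we have on
$1_\kappa\cL=\cS$
\[
x_{ij}=\bigl(L(z_i^*)-q\kappa R(z_i^*)\bigr)
       \bigl(L(z_j)-q\kappa R(z_j)\bigr). \tag{3.1}
\]

\begin{proposition}
The monomials in the $x_{ij}$, applied to $\Omega$, form a basis of
$D\cap\cS_0$, and so do the monomials in the $\Box_{ij}$. The $x_{ij}$ generate
$M_\kappa$, the $\Box_{ij}$ generate $\cN_\kappa$, and
${\rm End}_U(D_\kappa)$ is the free algebra on the $n^2$ elements $\Box_{ij}$.
\end{proposition}

\begin{pf}
Modulo lower terms, $x_{ij}$ takes $\kb vw$ to $-q\kappa\kb{jv}{iw}$, and
$\Box_{ij}$ takes it to $-q\kappa^{-1}\kb{vj}{wi}$. This proves the first
assertion and, by lemma 1.2, the last one. Finally, an $L^2$-dense von Neumann
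subalgebra of a tracial von Neumann algebra is the whole algebra.
\end{pf}

Let $J\xi=\Theta\xi^*\Theta$. This is an antiunitary involution of $\cS$, and
\[
JL(z_i)J=R(r_i^*),\qquad JR(z_i)J=L(r_i^*). \tag{3.2}
\]

\begin{lemma}
$Jx\Omega=x^*\Omega$ for all $x\in M_\kappa$.
\end{lemma}

\begin{pf}
By (3.1) and (3.2), $Jx_{ij}J=p\kappa^2\,\db_i\db_j^{\,*}$ on $\cS_0$, and this
operator commutes with $M_\kappa$. Also
$x_{ij}\Omega=(1-p)\delta_{ij}\Omega-q\kappa\kb ji$, so
$Jx_{ij}\Omega=x_{ij}^*\Omega$. If the assertion holds for $x$, then
$Jx_{ij}x\Omega=(Jx_{ij}J)x^*\Omega=x^*x_{ij}^*\Omega$. Induction and density
finish the proof.
\end{pf}

\section{Bergman spaces and the discrete series}

Let $\pi_k\in1_k\cM1_k$ be the projection onto the common kernel of the $e_i^*$
in $1_k\cL$. Write
$\db=(\db_1,\dots,\db_n):L^2_\kappa\to(L^2_{\kappa/p})^n$.

\begin{proposition}
One has $\tau(\pi_k)=g(k)(1-nk^2/p)_+$, and the kernel of $\db$ in $L^2_k$ is
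$V^+_k=L^2(\cM,\tau)\pi_k$. If $k<q/\sqrt n$, then $\pi_k$ is a minimal
projection, and the irreducible module $V_k^+$ is the closure of the space of
holomorphic polynomials $f=z_w$. Its weights are $kp^d$, $d\ge0$, with
multiplicities $n^d$.
\end{proposition}

\begin{pf}
For $\xi\in\cL_{k,k}$ the equations $e_i^*\xi=0$ read
$\xi^*z_i=(k/q)z_i\xi^*$. Since $\xi$ has degree zero, their solutions are the
multiples of $(k/q)^N$. The squared Hilbert-Schmidt norm of $(k/q)^N$ is
$\sum_d(nk^2/p)^d$, and its scalar product with $\Omega_k$ is 1. Hence
$(\pi_k\Omega_k,\Omega_k)=(1-nk^2/p)_+$.

By (1.3) the elements $e_ve_w^*1_l$ span a weakly dense subalgebra of $\cM$,
and $\pi_ke_ve_w^*\pi_k=0$ unless $v=w=\varnothing$. So $\pi_k$ is minimal when
it is nonzero.

By (2.3), $\db_i$ is proportional to right multiplication by $e_i1_{k/p}$. The
supremum of the range projections of these elements is $1_k-\pi_k$, so
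$\ker\db=V_k^+$. In terms of $f$, an element of degree $d$ in $\ker\db$
commutes with all $r_i$, and so equals $z_w$ with $w=f\varnothing\in H_d$.
Conversely, $z_w$ is bounded, so it belongs to $L^2_k$ when $nk^2<p$.
\end{pf}

The antiunitary map $\xi\mapsto\xi^*$ from $\cL_{k,\kappa}$ to
$\cL_{1/k,1/\kappa}$ replaces $\Lambda$ by $\Lambda^{-1}$, takes
$\Omega_\kappa$ to $\Omega_{1/\kappa}$, and satisfies
$(e_i\xi)^*=-qk\,e_i^*(\xi^*)$. So the same statements hold for the projection
$\pi_k^-$ onto the common kernel of the $e_i$ in $1_k\cL$. Its trace is
$g(k)(1-n/(pk^2))_+$. For $k>\sqrt n/q$ it gives an irreducible module $V_k^-$
with weights $kp^{-d}$ of multiplicities $n^d$.

Let ${\mathcal H}^0_\kappa=\ker\db\subset L^2_\kappa$ and
${\mathcal H}^1_\kappa=\ker\db^{\,*}\subset(L^2_{\kappa/p})^n$ be the reduced
$L^2$-Dolbeault cohomology spaces.

\begin{corollary}
With $t=\kappa^2/p$,
\[
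\dim_\tau{\mathcal H}^0_\kappa=g(\kappa)(1-nt)_+,\qquad
\dim_\tau{\mathcal H}^1_\kappa=g(\kappa)(nt-1)_+.
\]
\end{corollary}

\begin{pf}
The first formula is proposition 4.1. By polar decomposition of $\db$, the
difference of the two dimensions is $g(\kappa)-ng(\kappa/p)=g(\kappa)(1-nt)$.
\end{pf}

\begin{rem}
The factor $1-nt$ is the Weyl-Kac-Borcherds denominator of $U$, so corollary
4.2 is an analogue of the formal degree formula in \cite{AS}. On $V_k^+$,
relation (1.3) is a case of the type B commutation relation of \cite{BEH}. For
one generator $V_k^+$ is the Bergman space of \cite{KL}.
\end{rem}

\section{Berezin transform}

In this section we use the variable $f$ and follow the scheme of
\cite[sections 1--3]{SSV}. Let $t=q^{4\alpha}<1/n$ and $\kappa=q^{2\alpha+1}$.
Normalize the scalar product of $L^2_\kappa$ as
$(f,h)_\alpha=(1-nt)\tr(h^*ft^N)$, so that $(1,1)_\alpha=1$. For $f\in B(H)$,
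the {\it Toeplitz-Bergman operator} $\widehat f$ is the compression of $L(f)$
to $V_\kappa^+$. If $f$ is finite, then $\widehat f$ is a finite linear
combination of the operators $A_{vw}=(\cdot,z_w)_\alpha\,z_v$.

Put $\tr_qA=\kappa\tr(AK^{-1})$. The {\it covariant symbol} $\sigma(A)\in D'$
of a bounded operator $A$ on $V^+_\kappa$ and the {\it Berezin transform} are
defined by
\[
\int\sigma(A)\psi\,d\nu=\frac{\tr_q(A\widehat\psi)}{1-nt}\quad(\psi\in D),
\qquad B_\alpha f=\sigma(\widehat f).
\]
Since $\tr_q(A_{vw}\widehat f)=p^{-|v|}(fz_v,z_w)_\alpha$ and
$\tr_q(\widehat fA_{vw})=p^{-|w|}(fz_v,z_w)_\alpha$, we find
\[
\sigma(A_{vw})=z_v\kappa^{2N}z_w^*,\qquad
\int(B_\alpha f)\psi\,d\nu=\frac{\tr_q(\widehat f\,\widehat\psi)}{1-nt}
=\int f\,(B_\alpha\psi)\,d\nu \tag{5.1}
\]
for $f\in B(H)$, $\psi\in D$.

\begin{lemma}
The map $B_\alpha:D_1\to D'_1$ is a $U$-morphism,
$B_\alpha f_0=(1-nt)\sum_jt^jp^jf_j$, and
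$\tr_q\widehat f=(1-nt)\int f\,d\nu$ for $f\in D$.
\end{lemma}

\begin{pf}
The projection onto $V_\kappa^+$ commutes with $\cM$. So (1.5) gives
$\widehat{ef}=e\widehat f-K\widehat fK^{-1}e$ for $e=e_i,e_i^*$. Thus
$f\mapsto\widehat f$ is a morphism for the adjoint action on finite matrices,
and $\tr_q$ is invariant for that action. Hence
$\tr_q(\widehat f\,\widehat\psi)$ is an invariant pairing of $D_1$ with itself.
The pairing $\int h\psi\,d\nu$ is also invariant, and it identifies $D'_1$ with
the dual of $D_1$. So $B_\alpha$ is a morphism.

Next, $\widehat f_0=(1-nt)A_{\varnothing\varnothing}$. This gives
$B_\alpha f_0$ by (5.1). It also shows that the two invariant functionals in
the last assertion agree at $f_0$, so they are equal by lemma 1.2.
\end{pf}

By proposition 3.1 there is a unique noncommutative polynomial $Q_j$ in $n^2$
variables such that $Q_j(\Box)f_0=p^jf_j$ in $D_1$. It has degree $j$ and does
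not depend on $\alpha$. The operator $Q_j(\Box)$ extends to $D'$, because each
block of $Q_j(\Box)f$ depends on finitely many blocks of $f$.

\begin{proposition}\hfill
\begin{enumerate}
\item For every $f\in B(H)$,
$B_\alpha f=(1-nq^{4\alpha})\sum_{j\ge0}q^{4\alpha j}Q_j(\Box)f$ in $D'$.
\item The operator $\widehat z_v\widehat z_w^{\,*}$ has covariant symbol
$z_vz_w^*$, and
$\sigma(\widehat z_v\widehat z_w^{\,*}\widehat z_{v'}\widehat z_{w'}^{\,*})
=z_vB_\alpha(z_w^*z_{v'})z_{w'}^*$.
\item On $L^2(d\nu)$, $B_\alpha$ is an injective positive contraction which
belongs to $\cN_1$.
\end{enumerate}
\end{proposition}

\begin{pf}
1. Write $\psi\in D_1$ as $Xf_0$ with $X\in U$. On elements of degree zero, $X$
acts as a finite sum of operators $L(a)R(b)$ with $a,b$ bounded and
homogeneous. So the trace norm of $(Q_j(\Box)\psi)y^{-1}=p^j(Xf_j)y^{-1}$ is
$O(n^j)$. By lemma 5.1 the expansion holds for $B_\alpha\psi$, and it may be
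integrated term by term against any bounded $f$. Comparing coefficients of $t$
in (5.1) gives $\int f\,Q_j(\Box)\psi\,d\nu=\int(Q_j(\Box)f)\psi\,d\nu$ for
finite $f$, hence for all $f\in D'$. Now apply (5.1) to a bounded $f$.

2. Each block of $\sigma(A)$ depends on finitely many matrix entries of $A$. So
(5.1) implies $\sigma(\widehat z_vA\widehat z_w^{\,*})=z_v\sigma(A)z_w^*$ for
all bounded $A$. By lemma 5.1, $\sigma(1)=1$. Finally
$\widehat z_w^{\,*}\widehat z_{v'}=\widehat{z_w^*z_{v'}}$, since $V_\kappa^+$
is invariant under the $L(z_i)$.

3. For finite $f$, (5.1), lemma 5.1, and the inequality
$\widehat f^{\,*}\widehat f\le\widehat{f^*f}$ give
\[
\frac{\|\widehat f\|^2}{1-nt}\le
\frac{\tr_q(\widehat f^{\,*}\widehat f)}{1-nt}
=\int f^*B_\alpha f\,d\nu\le\int f^*f\,d\nu.
\]
So $B_\alpha$ extends to a positive contraction, which is invariant by lemma
5.1. The $L^2(d\nu)$-norm dominates the operator norm, so $B_\alpha f=0$
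implies $\widehat f=0$ for any $f\in L^2(d\nu)$. Then $\tr(fz_vz_w^*t^N)=0$ for
all $v,w$. The $z_vz_w^*$ span an irreducible $*$-algebra and $t^Nf$ is of
trace class, so $f=0$.
\end{pf}

\section{The continuous part: factoriality}

In this section and the next, $q\le\kappa\le q^{-1}$. Let
$A_i\subset M_\kappa$ be the von Neumann algebra generated by $x_{ii}$. The
vectors $\varphi_m=\kb{i^m}{i^m}/(p;p)_m$, $m\ge0$, are orthonormal. By (3.1),
the operator $X=(1+p\kappa^2-x_{ii})/(q\kappa)$ acts on them as
\[
X\varphi_m=(1-p^{m+1})\varphi_{m+1}+(a+b)p^m\varphi_m+(1-p^m)\varphi_{m-1},
\qquad a=q\kappa,\quad b=q/\kappa.
\]
This is the Al-Salam-Chihara recurrence. It shows that the $\varphi_m$ form a
basis of ${\mathcal K}_i=\overline{A_i\Omega}$.

\begin{lemma}
The algebra $A_i$ is diffuse.
\end{lemma}

\begin{pf}
Since $\omega$ is faithful, it is enough to show that $X$ has no eigenvector in
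${\mathcal K}_i$. Let $\sum c_m\varphi_m$ be one, with eigenvalue $\lambda$.
Then $c_0\ne0$, and $G(\zeta)=\sum c_m\zeta^m$ belongs to the Hardy space $H^2$
and satisfies
\[
(1-\lambda\zeta+\zeta^2)G(\zeta)=(1-a\zeta)(1-b\zeta)G(p\zeta).
\]
Let $\zeta_0$ be a root of $1-\lambda\zeta+\zeta^2$ with $|\zeta_0|\le1$.
Recall that $0<a,b\le1$. For $|\zeta|<|\zeta_0|$ none of the polynomial factors
vanishes. So $G(\zeta)=0$ would imply $G(p^s\zeta)=0$ for all $s$, and hence
$c_0=0$. Therefore $G(p\zeta_0)\ne0$.

The right hand side is holomorphic for $|\zeta|<1/p$, and a function in $H^2$
has no pole in the closed unit disc. So $(1-a\zeta)(1-b\zeta)$ vanishes at
$\zeta_0$ to at least the same order as $1-\lambda\zeta+\zeta^2$. This forces
$\zeta_0=1$, which is then a double root, and so $a=b=1$. But $ab=p$.
\end{pf}

The next step adapts Ricard's method for $q$-Gaussian algebras \cite{R}.

\begin{lemma}
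The algebra $A_i$ is maximal abelian in $M_\kappa$.
\end{lemma}

\begin{pf}
Let $P_i$ be the projection of $\cS_0$ onto ${\mathcal K}_i$. It fixes $\kb vw$
if both words are powers of $i$, and annihilates it otherwise. Let $x,x'$ be
polynomials in the generators $x_{jk}$, with $P_ix\Omega=0$, and let
$\rho=Jx^*J$ be right multiplication by $x$. We claim that
$T=P_ix'^*\rho P_i$ is compact.

By (3.1), (3.2) and (1.1), the vectors $\rho\varphi_m$ and $x'\varphi_l$ are
linear combinations of terms
\[
\kb{i^{m_1}v_1}{i^{m_2}v_2}\qquad\mbox{and}\qquad
\kb{w_1i^{l_1}}{w_2i^{l_2}},
\]
respectively. The numbers of terms, their coefficients, the lengths of
$v_s,w_s$, and the differences $m_s-m$, $l_s-l$ are bounded independently of
$m,l$. In particular $T$ has a band matrix in the basis $\varphi_m$.

For $u\in A_i$ the vector $\rho u\Omega=ux\Omega$ is orthogonal to
${\mathcal K}_i$. So $P_i\rho\varphi_m=0$, and we may assume that in each term
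of $\rho\varphi_m$ some $v_s$ contains a letter other than $i$. Then
$(i^{m_s}v_s,w_si^{l_s})=0$ unless $w_s=i^hjw$ with $j\ne i$. In that case the
relations
\[
z_i^*z_i^m=z_i^{m-1}(p^mz_iz_i^*+1-p^m),\qquad z_j^*z_i^m=p^mz_i^mz_j^*
\]
give, for large $m$,
\[
|(i^{m_s}v_s,w_si^{l_s})|\le\|z_j^*z_i^{*h}z_i^{m_s}\|\le p^{m_s-h}.
\]
Thus $(T\varphi_m,\varphi_l)=O(p^m)$, which proves the claim.

By lemma 6.1 there are unitaries $u_s\in A_i$ tending weakly to zero. Then
\[
\omega(x'^*u_sxu_s^*)=(Tu_s\Omega,u_s\Omega)\to0.
\]
By approximation in $L^2$ (proposition 3.1), $\omega(x'^*u_sxu_s^*)\to0$ for
all $x,x'\in M_\kappa$ with $P_ix\Omega=0$. If such an $x$ commutes with $A_i$,
the choice $x'=x$ gives $x=0$. Apply this to the difference between an element
of $A_i'\cap M_\kappa$ and its conditional expectation onto $A_i$.
\end{pf}

\begin{proposition}
$M_\kappa$ is a factor of type {\rm II}$_1$.
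\end{proposition}

\begin{pf}
By lemma 6.2 the centre lies in $A_1\cap A_2$, and
${\mathcal K}_1\cap{\mathcal K}_2={\mathbb C}\Omega$. The algebra is finite and
infinite-dimensional.
\end{pf}

\section{The continuous part: fullness and solidity}

Let $\Delta_{a,b}:H_{a+b}\to H_a\otimes H_b$ be the adjoint of concatenation.
From the definition of the scalar product,
\[
\Delta_{a,b}w=\sum_{I}p^{{\rm inv}(I)}\,w_I\otimes w_{I^c},\qquad
{\rm inv}(I)=\#\{(s,s')\in I\times I^c:\ s>s'\}.
\]
Here $I$ runs over the $a$-element sets of positions in the word $w$, and $w_I$
is the corresponding subword. In the basis of words, the matrix of
$\Delta_{a,b}^*\Delta_{a,b}$ has nonnegative entries and column sums
$\binom{a+b}a_p\le C$, where $C=1/(p;p)_\infty$. This gives Bo\.zejko's
estimates \cite{Bo}
\[
\|\Delta_{a,b}\|^2\le C,\qquad \sum_\beta z_\beta z_\beta^*\le C, \tag{7.1}
\]
where $\beta$ runs over an orthonormal basis of $H_a$. (On $H_{a+b}$ the last
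sum equals $\Delta_{a,b}^*\Delta_{a,b}$.) We abbreviate $\Delta_{d-l,l}w$ to
$\sum w'\otimes w''$.

Let $W_d=H_d\cap\ker z_1^*$. Since $z_1$ is injective,
$\dim W_d=n^d-n^{d-1}$. For $w\in W_d$ put
\[
b_w=(-\kappa)^{-d}q^{-d^2}e_1^{*d}e_w1_\kappa\in M_\kappa.
\]

\begin{lemma}
One has $b_w\Omega=\kb w{1^d}$ and
\[
b_w=\sum_{l=0}^d\ \sum L(z_{w'})\,Y_l\,R(z_{\Theta w''}).
\]
The $Y_l$ are polynomials in $L(z_1^*)$, $R(z_1^*)$ which do not depend on $w$,
and $\|Y_l\|\le C_1$ with $C_1$ independent of $d,l$.
\end{lemma}

\begin{pf}
Expand $e_w1_\kappa$ by (2.1), for a word $w$ of length $d$. The factor in
position $s$ acts on the weight $\kappa p^{d-s}$. Choose the left
multiplications at the positions in $I$, and let $l=|I^c|$. The coefficient is
$\prod_{s\in I^c}(-q\kappa p^{d-s})=(-\kappa)^lq^{l^2}p^{{\rm inv}(I)}$. So,
for all $w\in H_d$,
\[
e_w1_\kappa=\sum_l(-\kappa)^lq^{l^2}\sum L(z_{w'})R(z_{\Theta w''}). \tag{7.2}
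\]
Now let $w\in W_d$. Since
$(z_1^*\otimes1)\Delta_{a,b}=\Delta_{a-1,b}z_1^*$, all $w'$ may be taken in
$\ker z_1^*$. Then (1.1) gives $z_1^*z_{w'}=p^{d-l}z_{w'}z_1^*$. Multiply (7.2)
on the left by the adjoint of (7.2) for the word $1^d$, and use
\[
l^2+m^2+2(d-l)(d-m)=(l+m-d)^2+d^2.
\]
We obtain the stated formula with
\[
Y_l=\sum_{m=0}^d(-\kappa)^{l+m-d}q^{(l+m-d)^2}\binom dm_p
L(z_1^{*(d-m)})R(z_1^{*m}).
\]
So $C_1=C\sum_{s\in{\mathbb Z}}\kappa^sq^{s^2}$ will do. On $\Omega$ only the
term $l=0$, $m=d$ survives.
\end{pf}

Call a bounded homogeneous operator on $\cS=\bigoplus\cS_d$ {\it negligible} if
its restriction to each $\cS_d$ is compact. The operators $L(y)$ and $R(y)$ are
negligible. Write $\widetilde X=JXJ$. By (1.2) and (3.2),
\[
[X,\widetilde Y]\mbox{ is negligible if }X,Y\mbox{ are monomials in }
L(z_i),R(z_i),L(z_i^*),R(z_i^*). \tag{7.3}
\]

The following estimate is modelled on Nou's proof of non-injectivity of
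$q$-Gaussian algebras \cite{N}.

\begin{proposition}
The factor $M_\kappa$ is full, that is, it does not have property $\Gamma$. In
particular it is not injective.
\end{proposition}

\begin{pf}
By \cite[theorem 2.1]{C}, a II$_1$ factor $M$ in standard form has property
$\Gamma$ if and only if $C^*(M,M')$ contains no nonzero compact operator. So it
is enough to find an element of $C^*(M_\kappa,M_\kappa')$ whose norm exceeds
its essential norm. Let $S=\sum_wb_w\widetilde b_w$ on $\cS_0$, where $w$ runs
over an orthonormal basis of $W_d$. By lemmas 3.2 and 7.1,
\[
\|S\|\ge(S\Omega,\Omega)=\sum_w\omega(b_w^*b_w)=(p;p)_d\,(n^d-n^{d-1}).
\tag{7.4}
\]

Choose an orthonormal basis in each $H_a$, and put $X_\beta=L(z_\beta)$,
$Z_\gamma=R(z_{\Theta\gamma})$. By lemma 7.1 and (7.3), $S$ differs by a
compact operator from the sum over $0\le l,l'\le d$ of the operators
\[
\sum_{\beta,\beta',\gamma,\gamma'}G_{\beta\gamma,\beta'\gamma'}\,
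X_\beta\widetilde X_{\beta'}\;Y_l\widetilde Y_{l'}\;
Z_\gamma\widetilde Z_{\gamma'}. \tag{7.5}
\]
Here $G$ is the matrix of $\Delta_{d-l,l}P_{W_d}\Delta_{d-l',l'}^*$, and
$P_{W_d}$ is the projection onto $W_d$. This matrix has norm at most $C$ and
rank at most $n^d$, so its Hilbert-Schmidt norm is at most $Cn^{d/2}$. The
Hilbert-Schmidt norm does not change if the rows are indexed by
$(\beta,\beta')$ and the columns by $(\gamma,\gamma')$.

By (7.1), $\sum X_\beta X_\beta^*\le C$ and $\sum Z_\gamma^*Z_\gamma\le C$. So
the row $(X_\beta\widetilde X_{\beta'})$ and the column
$(Z_\gamma\widetilde Z_{\gamma'})$ have norms at most $C$. Writing (7.5) as
row times matrix times column, we get
\[
\|S\|_{\rm ess}\le(d+1)^2C^3C_1^2\,n^{d/2}.
\]
As $n\ge2$, this is smaller than (7.4) for large $d$.
\end{pf}

Recall that a finite von Neumann algebra is {\it solid} if the relative
commutant of every diffuse subalgebra is injective. The argument below follows
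the one used for $q$-Gaussian algebras in \cite{Sh}.

\begin{proposition}
The factor $M_\kappa$ is solid and prime.
\end{proposition}

\begin{pf}
Let $\mathfrak A$ be the unital $C^*$-algebra generated by the $x_{ij}$. By
Ozawa's theorem \cite{O}, $M_\kappa$ is solid if $\mathfrak A$ is locally
reflexive and the multiplication map from $\mathfrak A\otimes J\mathfrak AJ$ to
the Calkin algebra of $\cS_0$ is continuous for the minimal tensor norm.
Moreover, a non-injective solid factor is prime \cite[proposition 2]{O}.

By Kuzmin's theorem \cite{Ku}, $C^*(z_1,\dots,z_n)\subset B(H)$ is isomorphic
to the Cuntz-Toeplitz algebra, so it is nuclear. The $C^*$-algebra
$\mathfrak B\subset B(\cS)$ generated by all $L(z_i),R(z_i)$ is its minimal
tensor product with its opposite, and is nuclear too. By (3.1),
$\mathfrak A\subset\mathfrak B$, so $\mathfrak A$ is exact and hence locally
reflexive.

Let $\mathfrak C$ and $\mathfrak I$ be the closed linear spans of the bounded
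homogeneous operators and of the negligible ones. Then $\mathfrak I$ is an
ideal in $\mathfrak C$. By (7.3) and nuclearity, multiplication defines a
$*$-homomorphism
$\mathfrak B\otimes_{\min}J\mathfrak BJ\to\mathfrak C/\mathfrak I$. Compression
to $\cS_0$ takes $\mathfrak I$ to compact operators, and it is a faithful
representation of $\mathfrak A$ and of $J\mathfrak AJ$. This gives the required
continuity.
\end{pf}

\section{The Plancherel theorem}

We can now state the main result.

\begin{theorem}
Let $0<q<1$ and $n\ge2$.
\begin{enumerate}
\item For every coset $\Lambda$,
\[
\cM=\bigoplus_{k\in\Lambda,\ k<q/\sqrt n}B(V_k^+)\ \oplus\ {\mathcal F}\
\oplus\bigoplus_{k\in\Lambda,\ k>\sqrt n/q}B(V_k^-),
\]
where $\mathcal F$ is a factor of type {\rm II}$_\infty$. On $B(V_k^\pm)$ the
trace $\tau$ equals $g(k)(1-nq^{-2}k^{\pm2})\tr$.
\item For every $\kappa\in\Lambda$,
\[
L^2_\kappa\simeq
\bigoplus_{m\ge0,\ \kappa p^{-m}<q/\sqrt n}n^m\,V^+_{\kappa p^{-m}}\ \oplus\
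{\mathcal W}_\kappa\ \oplus
\bigoplus_{m\ge0,\ \kappa p^m>\sqrt n/q}n^m\,V^-_{\kappa p^m},
\]
where ${\mathcal W}_\kappa$ is the $\mathcal F$-module with
$\dim_\tau{\mathcal W}_\kappa=\min_{m\in{\mathbb Z}}n^{|m|}g(\kappa p^m)$.
\item The representation of $U$ in $L^2(d\nu)$ is a factor representation of
type {\rm II}. Its commutant $\cN_1$ is generated by the $n^2$ operators
$\Box_{ij}$, contains the Berezin transforms, and is a full, solid, prime
factor of type {\rm II}$_1$.
\item There is $q_0(n)>0$ such that $\cN_1\simeq L({\mathbb F}_{n^2})$ for
$q<q_0(n)$.
\end{enumerate}
\end{theorem}

\begin{pf}
1. The modules $V_k^\pm$ have different sets of weights, so they are pairwise
inequivalent. By section 4 each of them gives a direct summand $B(V^\pm_k)$ of
$\cM$ with the stated trace. Let $c$ be the complementary central projection,
and ${\mathcal F}=\cM c$. Choose $\kappa_0\in\Lambda\cap[q,q^{-1}]$. It is not
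a weight of any $V_k^\pm$, so $1_{\kappa_0}\le c$.

Suppose that a nonzero central projection $c'\le c$ satisfies
$c'1_{\kappa_0}=0$. Take $k=\kappa_0p^m$ with $c'1_k\ne0$ and $|m|$ minimal. If
$m>0$, then $c'1_{k/p}=0$. So $e_i^*c'1_k=0$ for all $i$, that is,
$c'1_k\le\pi_k$. This contradicts $c\pi_k=0$. If $m<0$, the same argument
applies with $e_i$ and $\pi_k^-$.

Thus $c$ is the central support of $1_{\kappa_0}$, and $\mathcal F$ is a factor
of type II by proposition 6.3. It is infinite, because the computation in part
2 shows that $\tau(c1_\kappa)\ge1$ for all $\kappa\in\Lambda$.

2. The multiplicity of $V_k^\pm$ in $L^2(\cM,\tau)1_\kappa$ is the multiplicity
of the weight $\kappa$ in $V_k^\pm$. This gives the two sums, and
${\mathcal W}_\kappa=cL^2_\kappa$. Put $a_m=n^mg(\kappa p^{-m})$ for $m\ge0$.
The ratios $a_{m+1}/a_m=n\kappa^2p^{-2m-1}$ increase with $m$, and
\[
n^m\tau(\pi_{\kappa p^{-m}})=(a_m-a_{m+1})_+.
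\]
So the first sum has dimension $g(\kappa)-\min_{m\ge0}a_m$. Similarly, the
second has dimension $g(\kappa)-\min_{m\ge0}n^mg(\kappa p^m)$. At most one of
the two sums is nonempty. Subtract from $\dim_\tau L^2_\kappa=g(\kappa)$.

3. The algebra $\cN_1$ is anti-isomorphic to $M_1$. Apply propositions 3.1,
5.2, 6.3, 7.2 and 7.3.

4. This is proposition A.1, since a group von Neumann algebra is
anti-isomorphic to itself.
\end{pf}

\begin{corollary}
For $1/n<\kappa^2/p\le n$, the space ${\mathcal H}^1_\kappa$ carries a nonzero
factor representation of type {\rm II}.
\end{corollary}

\begin{pf}
It is nonzero by corollary 4.2, and $L^2_{\kappa/p}={\mathcal W}_{\kappa/p}$ in
this range.
\end{pf}

\begin{rem}
For one generator, $M_\kappa$ is the abelian algebra $A_1$, and the place of
$\mathcal F$ is taken by the direct integral of the principal series. Factors
of type II$_1$ also arise in Berezin quantization of the classical disc after
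division by a lattice \cite{Ra}; here no lattice is involved. We do not
identify $\cN_1$ up to isomorphism for $q\ge q_0(n)$.
\end{rem}

\section*{Appendix. The free group factor}

Here $\kappa=1$. Let $\cA_r$ be the Banach algebra of noncommutative power
series with the norm $\|\sum_mc_mm\|_r=\sum_m|c_m|r^{\deg m}$, where $m$ runs
over the monomials. Let $\partial_a$ be the free difference quotients. The
{\it conjugate variables} of a system of generators are the elements $\eta_a$
such that $\omega(\eta_aP)=(\omega\otimes\omega)(\partial_aP)$ for all
polynomials $P$.

We use the following case of a theorem of Guionnet and Shlyakhtenko
\cite[corollary 4.3]{GS}. For each $m$ there are $r,\varepsilon>0$ with this
property: if self-adjoint generators $X_1,\dots,X_m$ of a tracial von Neumann
algebra have norms at most 3, and their conjugate variables are power series
with $\|\eta_j-X_j\|_r<\varepsilon$, then the algebra is $L({\mathbb F}_m)$.
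Our construction of conjugate variables adapts that of Dabrowski \cite{D}.

\medskip

{\bf Proposition A.1.} {\it $M_1\simeq L({\mathbb F}_{n^2})$ for all
sufficiently small $q$.}

\medskip

\begin{pf}
By (3.1), $M_1$ is generated by
\[
s_{ij}=q^{-1}\bigl((1-p)\delta_{ij}-x_{ij}\bigr)
=L(z_j)R(z_i^*)+L(z_i^*)R(z_j)-qL(z_jz_i^*)-qR(z_jz_i^*).
\]
We denote pairs $(i,j)$ by $a,b,c$. One has $s_{ij}^*=s_{ji}$ and
$\|s_a\|\le2+2q$. The elements $s_{ii}$, $\sqrt2\,{\rm Re}\,s_{ij}$,
$\sqrt2\,{\rm Im}\,s_{ij}$ $(i<j)$ arise from the $s_a$ by a unitary linear
substitution, and have norms at most 3 for small $q$. So it is enough to prove,
for every $r\ge4$, that the $s_a$ have conjugate variables $\eta_a\in\cA_r$ for
small $q$, and that $\|\eta_a-s_a^*\|_r\to0$ as $q\to0$.

Let $\cA_r^{(2)}$ be the projective tensor square of $\cA_r$, with the product
$(A\otimes B)\#(P\otimes Q)=AP\otimes QB$. We regard $P\otimes Q$ as a {\it
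kernel} of the operator $x\Omega\mapsto\omega(Qx)P\Omega$ on $\cS_0$. This
correspondence extends continuously to $\cA_r^{(2)}$.

\smallskip
{\it Step 1.} Let $\cS^{(d)}$ be the span of the $\kb vw$ with $|v|=|w|=d$, and
let $P_{vw}$ be the polynomial in the $s_a$ with $P_{vw}\Omega=\kb vw$. By
(1.1), $s_{ij}\kb vw-\kb{jv}{iw}$ is a combination of basis vectors of
$\cS^{(d)}\oplus\cS^{(d-1)}$ whose coefficients have absolute sum at most 3. By
induction, $\|P_{vw}\|_r\le(r+3)^d$.

Again by (1.1), the Gram matrices of words satisfy
\[
G_d=(1-p)(1\otimes G_{d-1})(1+p\sigma_1+\dots+p^{d-1}\sigma_{d-1}),
\]
where the $\sigma_s$ are permutation matrices. So $\|G_d^{-1}\|\le2^d$ for
$q\le1/2$. Consequently any operator
$T:\cS^{(d)}\to\bigoplus_{|d'-d|\le2}\cS^{(d')}$, extended by zero, has a
kernel which is a combination of the $P_{v'w'}\otimes P_{vw}^*$ and has norm at
most $C_2^{d+1}\|T\|$. The constant $C_2$ depends only on $n$ and $r$.

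\smallskip
{\it Step 2.} Put $T_{ij}=L(r_j^*)R(r_i)$. Then $T_a\Omega=0$ and
$T_a^*\Omega=s_a\Omega$. By (1.2), $[T_a,s_b]$ is a sum of a bounded number of
products of contractions, each containing $L(y)$ or $R(y)$. Its norm on
$\cS^{(d)}$ is therefore $O(p^{d-2})$ for $d\ge2$, uniformly in $q$. By step 1,
$[T_a,s_b]$ has a kernel $\Xi_{ab}\in\cA_r^{(2)}$, given by a series over $d$
which converges uniformly for small $q\ge0$.

Each term of this series is continuous in $q$. At $q=0$, $\cS_0$ is the full
Fock space on $n^2$ letters, $s_b$ is a left creation plus a left annihilation,
and $T_a$ is a right annihilation. So $[T_a,s_b]$ is then $\delta_{ab}$ times
the projection onto $\Omega$. Hence $\Xi_{ab}\to\delta_{ab}\,1\otimes1$ in
every $\cA_r^{(2)}$ as $q\to0$. For small $q$ we can therefore find
$\Gamma_{ac}\in\cA^{(2)}_{r+1}$ with
\[
\sum_a\Xi_{ab}\#\Gamma_{ac}=\delta_{bc}\,1\otimes1,\qquad
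\Gamma_{ac}\to\delta_{ac}\,1\otimes1.
\]

\smallskip
{\it Step 3.} The derivation $\mathfrak d_aP=\sum_b\partial_bP\#\Xi_{ab}$ gives
a kernel of $[T_a,P]$. Hence
\[
(\omega\otimes\omega)(\mathfrak d_aP)=([T_a,P]\Omega,\Omega)=\omega(s_a^*P),
\qquad \partial_cP=\sum_a\mathfrak d_aP\#\Gamma_{ac}.
\]
Apply the first identity to a product $APB$. The Leibniz rule and the trace
property give
\[
(\omega\otimes\omega)\bigl(\mathfrak d_aP\#(A\otimes B)\bigr)
=\omega\bigl(\Phi_a(A\otimes B)P\bigr),
\]
where
\[
\Phi_a(A\otimes B)=Bs_a^*A-B\,(\omega\otimes{\rm id})(\mathfrak d_aA)
-({\rm id}\otimes\omega)(\mathfrak d_aB)\,A.
\]
The maps $\partial_b:\cA_{r+1}\to\cA_r^{(2)}$ are bounded, and $\omega$ has
norm 1 on $\cA_r$. So $\Phi_a:\cA^{(2)}_{r+1}\to\cA_r$ is bounded uniformly for
small $q$. Also $\Phi_a(1\otimes1)=s_a^*$. Thus
$\eta_c=\sum_a\Phi_a(\Gamma_{ac})$ are conjugate variables, and
$\eta_c\to s_c^*$ in $\cA_r$.
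\end{pf}

\end{document}
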